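# A short proof of the high rank theorem for orbit closures of translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apisa and Wright proved that an orbit closure of genus $g$ translation surfaces with rank at least $g/2+1$ is a component of a stratum or a full locus of holonomy double covers. We give a short proof that avoids the classification of geminal orbit closures. We show that high rank forces a degeneration to $\mathcal H(2)$, and that such a degeneration implies the conclusion in any rank. The holonomy involution comes from Torelli's theorem.

## 1. Introduction

An *invariant subvariety* is a $GL^+(2,\mathbb R)$-orbit closure in a stratum of translation surfaces. Its tangent space at $(X,\omega)$ is a subspace $T\subset H^1(X,\Sigma;\mathbb C)$. Its *rank* is $\frac12\dim p(T)$, where $p$ is the map to absolute cohomology. In genus $g$ it has *high rank* if its rank is at least $g/2+1$. A *quadratic double* is the locus of all holonomy double covers of the surfaces in a connected component of a stratum of quadratic differentials.

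**Theorem 1** (Apisa–Wright [AW23]). *A high rank invariant subvariety without marked points is a connected component of a stratum or a quadratic double.*

**Previous work.** McMullen [Mc] settled genus two, and Mirzakhani and Wright [MW18] settled rank $g$. Apisa [Ap24] shortened the classification in genus three, and Yang [Y] recently obtained inequalities between rank and rel by Hodge theory.

The only earlier proof of Theorem 1 that I know is the original one. It develops a theory of cylinder degenerations and double degenerations to show that high rank subvarieties are "geminal". It then applies the classification of geminal subvarieties [AWb], which rests on [AWa]. It also uses the classification of marked points over quadratic strata [AW21] and the Masur–Zorich configurations [MZ].

**What is new.** We use none of [AW23, AWa, AWb, AW21, MZ, MW18] in the proof. Say that $\mathcal M$ *degenerates to* $\mathcal H(2)$ if its closure (see §2) contains an invariant subvariety that becomes $\mathcal H(2)$ when marked points are forgotten. Theorem 1 follows at once from two statements.

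**Theorem A.** *Every high rank invariant subvariety degenerates to $\mathcal H(2)$.*

**Theorem B.** *An invariant subvariety without marked points that degenerates to $\mathcal H(2)$ is a connected component of a stratum or a quadratic double.*

Theorem B has no rank hypothesis and appears to be new. Convexity reduces its proof to the five-dimensional loci adjacent to $\mathcal H(2)$, which we determine by looking at slit tori. These loci show that the reflection in $p(T)$ is integral, so Torelli's theorem applies. Section 5 also gives a short new proof that a proper subvariety of rank $g$ is hyperelliptic.

Section 3 reworks several ideas of [AW23, §§4, 7, 8, 10]: subtracting a twist from a tangent vector, collapsing a surface onto cylinders, choosing an innermost cylinder, and losing two in genus for one in rank. Step 3 in §4 is a form of their "attacking" argument.

## 2. Background

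### Conventions

The finite set $\Sigma$ consists of the zeros of $\omega$ and any marked points. Closed geodesics avoid $\Sigma$, and cylinders are open and maximal. We identify $H^1(X,\Sigma)$ with $H_1(X\setminus\Sigma)$ by intersection number. A closed geodesic is thus both a vector in $H^1(X,\Sigma)$ and a functional on it.

Saddle connections or closed geodesics on $X\in\mathcal N$ are *$\mathcal N$-parallel* if they define proportional functionals on $T$. A *class* of cylinders is a maximal family with $\mathcal N$-parallel cores. For a family $\mathbf C$ of parallel cylinders, with heights $h_C$ and consistently oriented cores $\gamma_C$, put
$$\tau_{\mathbf C}=\sum_{C\in\mathbf C} h_C\gamma_C .$$

The *minimal domains* of a direction are the components left after removing $\Sigma$ and all saddle connections and closed geodesics in that direction. Every infinite trajectory in a minimal domain is dense in it.

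Limits and closures are taken in the finite area partial compactification of [MW17, CW]. Thus $X_n\to Y$ if compact sets exhausting $Y\setminus\Sigma$ embed in $X_n$ so that the one-forms converge, and the injectivity radius on the rest of $X_n\setminus\Sigma$ tends uniformly to zero. The limit may be disconnected and may have marked points. The embeddings induce an injection $H^1(Y,\Sigma)\subset H^1(X_n,\Sigma)$ preserving intersection numbers.

A *degeneration* of $\mathcal N$ is an invariant subvariety of connected surfaces contained in the closure of $\mathcal N$, possibly $\mathcal N$ itself. This relation is transitive.

### Quoted results

Let $\mathcal N$ be an invariant subvariety with tangent space $T$.

**(R1) Linearity** [EM, EMM, AEM]. $\mathcal N$ is properly immersed, and in period coordinates it is locally the subspace $T$, which is defined over $\mathbb R$. The space $p(T)$ is symplectic. There are countably many invariant subvarieties.

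At self-intersections we follow one branch. A path in the stratum that starts in $\mathcal N$ and has periods in $T$ therefore stays in $\mathcal N$.

**(R2) Cylinder deformations** [W15, Theorem 1.1]. For every class $\mathbf C$ we have $\tau_{\mathbf C}\in T$.

**(R3) Boundary** [MW17], [CW, Theorems 1.2 and 1.3]. Suppose $X_n\in\mathcal N$ converge to $Y$. Along a subsequence, $T'=T\cap H^1(Y,\Sigma)$ is the tangent space at $Y$ of an invariant subvariety $\mathcal N'$ in the closure of $\mathcal N$. If $Y$ is disconnected and $\mathcal N'$ is not a product, then $p(T')$ injects into the cohomology of each component of $Y$.

**(R4) Hodge theory** [F1, Theorem 7.3], [F2], [W14]. The space $p(T)$ is a Hodge substructure of $H^1(X)$. If the rank equals the genus, then:

- $T$ is defined over $\mathbb Q$;
- $T$ contains the relative class of every holomorphic one-form ([F2, Theorem 4.2]; see also [Y, Lemma 2.1]);
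- every degree zero divisor on $\Sigma$ that annihilates $T\cap\ker p$ is torsion in the Jacobian.

**(R5) Genus two** [Mc], [Ap20]. A rank two invariant subvariety in genus two is obtained from $\mathcal H(2)$ or $\mathcal H(1,1)$ by marking Weierstrass points, freely moving points, and freely moving pairs exchanged by the hyperelliptic involution.

**(R6) Horocycles** [SW]. Every horocycle orbit closure in a stratum contains a horizontally periodic surface.

We also use two classical theorems for curves of genus at least two.

- *Torelli:* an automorphism of the polarized integral Hodge structure $H^1(X)$ equals $\pm\iota^*$ for some $\iota\in\operatorname{Aut}(X)$.
- *Clifford:* if $D$ and $K-D$ are nonzero effective divisors, then $h^0(D)\le\frac12\deg D+1$, and equality forces $X$ to be hyperelliptic.

### Elementary tools

**Lemma 2.1.** *Let $\beta\in T$ be a positive combination of consistently oriented parallel closed geodesics. If $s,s'$ are $\mathcal N$-parallel and lie in another direction, then $\beta$ crosses $s$ if and only if it crosses $s'$.*

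*Proof.* All crossings have the same sign, so $\beta$ crosses $s$ exactly when $\beta(s)\neq0$. ∎

**Lemma 2.2.** *Any two segments in a minimal domain $M$, transverse to its direction, are crossed by a common closed geodesic whose cylinder lies in $M$.*

*Proof.* Make the direction horizontal. By (R6), horocycle images $X_n$ of $X$ converge to a horizontally periodic surface. Slightly shrink its horizontal cylinders. They persist on $X_n$, miss the horizontal saddle connections of $X_n$, and cover nearly all the area. So one of them lies in the image of $M$.

Pulling back gives cylinders in $M$ with area bounded below and direction tending to the horizontal. By minimality, the set of points of $M$ whose trajectory misses one of the two segments has area tending to zero as the direction tends to the horizontal. ∎

**Chambers and faces.** Let $X\in\mathcal N$ be horizontally periodic. Call its horizontal saddle connections *edges*, and orient them to the right. The *chamber* of $X$ consists of the surfaces with the same cylinder diagram and periods $u+i\operatorname{Im}[\omega]$, where $u\in T$ is real and positive on all edges. It lies in $\mathcal N$. Since $u$ ranges over an open set of real vectors in $T$, (R1) shows that the chamber contains surfaces with dense orbit in $\mathcal N$.

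If $u$ vanishes on some edges, while the other edges and all circumferences stay positive, then deleting those edges gives a limit surface $Y$. We say that $Y$ lies on a *face*. Here $H^1(Y,\Sigma)$ consists of the classes vanishing on the deleted edges, over $\mathbb Z$ as well as over $\mathbb C$.

**Projection.** Let $\mathbf C$ be a family of disjoint non-vertical cylinders, with cores oriented to the right. Suppose that $\tau=\sum a_C\gamma_C\in T$ with all $a_C>0$. Suppose also that $\mathbf C$ lies in the vertical minimal domains and meets each of them.

Contract $X$ vertically by a factor $t$, and insert along each $\gamma_C$ a cylinder of vertical thickness $a_C$. The result has periods
$$\operatorname{Re}[\omega]+i\,(t\operatorname{Im}[\omega]+\tau),$$
so it lies in $\mathcal N$. As $t\to0$ it converges to a surface $Y$, the *projection of $X$ onto $\mathbf C$*. This consists of horizontal cylinders of heights $a_C$, glued by the vertical first return map to the cores. The points whose trajectories hit $\Sigma$ before returning are marked.

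The minimal domains consist of finitely many first return strips, and only the heights of these strips have changed. So $Y\setminus\Sigma$ is identified with the union of the minimal domains. By duality, $H^1(Y,\Sigma)$ consists of the classes that vanish on all saddle connections disjoint from those domains. If $X$ has no vertical saddle connection, then $Y$ is in the stratum of $X$, and hence in $\mathcal N$.

**Marked points.** Suppose that forgetting the marked points of $\mathcal N$ gives a subvariety with a degeneration $\mathcal L$. Take a sequence converging to a surface with dense orbit in $\mathcal L$. Restore the marked points, pass to a convergent subsequence, and take the orbit closure of the limit. This is a degeneration of $\mathcal N$ that agrees with $\mathcal L$ up to marked points.

## 3. Proof of Theorem A

Choose a high rank degeneration of least genus and forget its marked points. Call the result $\mathcal N$, with genus $g$ and rank $r\ge2$. By the preceding paragraph, $\mathcal N$ has no high rank degeneration of smaller genus, and it suffices to show that $\mathcal N$ degenerates to $\mathcal H(2)$.

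Call a cylinder *free* if its core lies in $T$. Call a direction *rigid* if all its saddle connections are $\mathcal N$-parallel. We shall find four free cylinders that span a copy of $\mathcal H(2)$.

**Lemma 3.1.** *Let $D$ be a cylinder in a rigid direction on $X\in\mathcal N$. Let $\mathbf C$ be a family of $\mathcal N$-parallel cylinders in another direction, with $\tau_{\mathbf C}\in T$. If $\mathbf C$ misses $D$ and meets every minimal domain of the direction of $D$, then $D$ is free.*

*Proof.* Make $D$ vertical. By Lemma 2.1, $\mathbf C$ lies in the minimal domains. Let $Y$ be the projection onto $\mathbf C$, and put $T'=T\cap H^1(Y,\Sigma)$.

*The rank drops by at most one.* Let $K=\{v\in T:v(\gamma_D)=0\}$, and take a real $v\in K$. All vertical saddle connections stay vertical on $X+\varepsilon v$. Hence the first return strips persist for small $\varepsilon$, and no new vertical cylinder appears.

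Apply (R2) on both surfaces and subtract. This gives $v_0\in T$, where $v_0$ is the combination of vertical cores that agrees with $v$ on a saddle connection across each vertical cylinder. Then $v-v_0\in T'$, and $v_0$ is orthogonal to $K$. So the intersection form has the same rank on $T'$ as on the hyperplane $K$. Thus $\dim p(T')\ge2r-2$.

*The limit is connected.* Every component of $Y$ contains a core from $\mathbf C$, and these cores are proportional on $T'$. So the subvariety given by (R3) is not a product, and each component has genus at least $r-1\ge g/2$. The minimal domains miss the nonseparating curve $\gamma_D$, so their total genus is at most $g-1$. Hence there is only one.

*There is only one vertical cylinder.* Otherwise, cut $X$ along the cores of two. The result is either connected of genus $g-2$, or has two components of total genus $g-1$. In the second case both have positive genus, since an annulus would contain no zero by Gauss–Bonnet. Either way $Y$ has genus at most $g-2$. Then $T'$ is tangent to a high rank degeneration of smaller genus, a contradiction.

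So $\{D\}$ is a class, and $D$ is free by (R2). ∎

Call $X\in\mathcal N$ *generic* if any two elements of $H_1(X,\Sigma;\mathbb Z)$ with $\mathbb R$-collinear periods are linearly dependent as functionals on $T$. This excludes countably many real quadrics.

On a generic surface every direction is rigid, so the cylinders in one direction form one class $\mathbf C$. Write $\widehat{\mathbf C}$ for the complement of its minimal domains. There is at least one minimal domain. Otherwise the hyperplane $\{v(\gamma_C)=0\}$ of $T$ would consist of combinations of parallel cores, so it would be isotropic and $r$ would be $1$.

By Lemma 2.1, a class $\mathbf D\ne\mathbf C$ either misses $\widehat{\mathbf C}$, or crosses every saddle connection and cylinder in the direction of $\mathbf C$. In the second case we say that $\mathbf D$ *crosses* $\mathbf C$. This relation is symmetric.

**Lemma 3.2.** *Let $M$ have least genus among all minimal domains of all classes on generic surfaces of $\mathcal N$. Then every cylinder in $M$ is free.*

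*Proof.* For a minimal domain $N$ of a class, let $S(N)$ be the set of classes having a cylinder in $N$. It is nonempty by Lemma 2.2. We use two facts.

(i) For any other class $\mathbf E$, the following are equivalent: $N$ meets $\widehat{\mathbf E}$; some class in $S(N)$ crosses $\mathbf E$; $N$ meets $\mathbf E$. The first implies the second by Lemma 2.2, and the remaining implications are immediate.

(ii) If $N,N'$ are minimal domains of the same class, then $S(N)$ and $S(N')$ are equal or disjoint. Indeed, let $\mathbf D$ lie in both, and let $\mathbf E\in S(N')$. Lemma 2.2 gives $\mathbf F\in S(N')$ crossing $\mathbf D$ and $\mathbf E$. It crosses a cylinder of $\mathbf D$ in $N$, so it has a cylinder in $N$. That cylinder is crossed by $\mathbf E$, so $\mathbf E\in S(N)$.

Now let $M$ be a minimal domain of $\mathbf C$, and let $D\subset M$ be a cylinder with class $\mathbf D$. By Lemma 3.1 it suffices to show that $\mathbf C$ meets every minimal domain of $\mathbf D$. Suppose it misses one, say $N$.

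By (i), $N$ misses $\widehat{\mathbf C}$, so it lies in a minimal domain $M'$ of $\mathbf C$. The boundary of $N$ contains a saddle connection parallel to $\mathbf D$, so $M'$ meets $\widehat{\mathbf D}$. By (i), $\mathbf D\in S(M')$. By (ii),
$$S(N)\subset S(M')=S(M).$$

So some cylinder in $M$ belongs to a class in $S(N)$. It lies in a minimal domain $N'$ of $\mathbf D$, and $S(N')=S(N)$ by (ii). By (i), $N'$ also misses $\widehat{\mathbf C}$. Hence $N'\subset M\setminus D$. The core of $D$ does not separate $M$, because trajectories crossing it return. So $N'$ has smaller genus than $M$, a contradiction. ∎

**The first two free cylinders.** Take $M$ as in Lemma 3.2, make its direction vertical, and choose a cylinder $H\subset M$. It is free, so we may stretch it vertically. This preserves the vertical foliation, and the surface is generic for all but countably many stretch factors. So Lemma 3.2 continues to apply to $M$.

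Choose a vertical segment that leaves $H$ and first returns to it without hitting $\Sigma$. Once $H$ is tall enough, there is a nearly vertical closed geodesic that follows this segment and crosses $H$ once. Its cylinder $V$ lies in $M$, so $V$ is free.

Project onto $H$ along a direction that has no saddle connections and is close to the direction of $V$. We obtain a surface in $\mathcal N$ consisting of one horizontal cylinder $H$. On it, the class $\gamma_V$ crosses one edge $d$ once and no other edge. So it is the core of a free cylinder, again called $V$, formed by a parallelogram joining the two copies of $d$.

Move to a surface of this chamber outside countably many hyperplanes. Imaginary periods are integer multiples of the height of $H$, so every non-horizontal direction is then rigid.

**The other two.** The complement of $V$ in $H$ is a parallelogram. For an edge $e\neq d$, let $w_e$ be the position of $e$ on its top minus the position of $e$ on its bottom, both measured from the left side. Joining the two copies of $e$ gives a cylinder $W_e$ disjoint from $V$.

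Choose $e$ with $|w_e|$ maximal. Since the surface is not a torus, $w_e\neq0$. A trajectory parallel to $W_e$ that avoids $V$ shifts its position on the bottom by $w_e-w_{e'}$ when it crosses an edge $e'$. The nonzero shifts all have the same sign. So an infinite such trajectory eventually stops shifting and is closed. Thus $V$ meets every minimal domain in this direction, and $W_e$ is free by Lemma 3.1.

Since $w_e\ne0$, some edge lies on different sides of $e$ on the top and on the bottom. Use $\gamma_{W_e}\in T$ to make $e$ very long, and perturb to restore rigidity. The edges $e'$ with $|w_{e'}|$ very large are now exactly the edges of that kind. Choose one with $|w_{e'}|$ maximal. By the same argument, $W_{e'}$ is free.

The cores of $V,W_e,W_{e'}$ lie in $T$, and each crosses just one edge. So the chamber has a face on which only $d,e,e'$ survive. They occur in opposite cyclic orders on the top and bottom of $H$, so this face lies in $\mathcal H(2)$. The four free cores span its cohomology. By (R3), $\mathcal H(2)$ is a degeneration of $\mathcal N$. This proves Theorem A. ∎

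## 4. The faces adjacent to $\mathcal H(2)$

Let $\mathcal M$ be as in Theorem B, with tangent space $T$. Among its degenerations lying over $\mathcal H(2)$, choose $\mathcal N_0$ with the fewest marked points. A freely moving point or pair could be slid into the zero. So by (R5), all marked points are Weierstrass points. The tangent space $T_0$ of $\mathcal N_0$ is therefore the four-dimensional $(-1)$-eigenspace of the hyperelliptic involution $\sigma$.

Fix $X_0\in\mathcal N_0$ with dense orbit that has one horizontal cylinder when marked points are forgotten. Its regular Weierstrass points are the midpoints of the three edges and two antipodal points on the middle circle.

Say that a surface has *enough geodesics* if its closed geodesics generate $H_1(X\setminus\Sigma;\mathbb Z)$. This property is open and $GL^+(2,\mathbb R)$-invariant. So if one surface of an invariant subvariety has it, then so does every surface with dense orbit in that subvariety.

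**Lemma 4.1.** *$X_0$ has enough geodesics.*

*Proof.* The group is generated by the horizontal cores and the cycles of the graph dual to the edges. Suppose the middle circle is unmarked. Then the graph has one vertex, and each edge is crossed once by a closed geodesic crossing no other edge.

Otherwise the cycles of the graph are generated by those using one outer edge and one middle edge. Join the two copies of a general point of an outer edge by straight segments. According to their winding, these segments meet the middle circle at either of two antipodal points. Every middle edge contains one of the two, so all these cycles are realized. ∎

**Lemma 4.2.** *$X_0$ lies on a face of a chamber of $\mathcal M$, and $T\cap H^1(X_0,\Sigma)=T_0$.*

*Proof.* Take $X_n\in\mathcal M$ converging to $X_0$, without vertical saddle connections. The subvariety given by (R3) contains $X_0$, hence contains $\mathcal N_0$. It also has the fewest marked points, so it equals $\mathcal N_0$. This proves the second claim.

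The horizontal cylinders of $X_0$ persist on $X_n$, and the combination $\operatorname{Im}[\omega_0]$ of their cores lies in $T_0\subset T$. Project $X_n$ onto them with these weights, obtaining $X\in\mathcal M$.

For large $n$, the vertical segment through the midpoint of an edge of $X_0$ gives a first return segment on $X_n$, and hence an edge of $X$. Distinct edges give distinct edges, because $H_1(X_0\setminus\Sigma)$ injects. Their cyclic orders are preserved. So deleting all other edges of $X$ recovers the diagram of $X_0$, compatibly with the inclusion of cohomology. The vector $u=\operatorname{Re}[\omega_0]\in T$ recovers $X_0$ itself. ∎

Fix this chamber. Call the edges that survive on $X_0$ *long*, and the others *short*.

Restrict the real vectors of $T$ to the short edges. The nonnegative restrictions form a pointed polyhedral cone containing a strictly positive vector. Hence **every short edge lies in the support of an extreme ray of this cone**.

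Let $\Gamma$ be such a support, and let $T_1\subset T$ consist of the vectors vanishing on all short edges outside $\Gamma$. By extremality, $\dim T_1/T_0=1$. Let $F_\Gamma$ be the face on which the long edges and the edges of $\Gamma$ survive. By (R3), it is a chamber of a five-dimensional degeneration $\mathcal N_1$ with tangent space $T_1$.

**Proposition 4.3.** *Some surface in $F_\Gamma$ has enough geodesics. Moreover, one of the following holds.*

1. *The surfaces of $F_\Gamma$ have genus two.*
2. *The involution $\sigma$ extends to the surfaces of $F_\Gamma$, and $T_1$ is its full $(-1)$-eigenspace.*

*Proof.* **Step 1: a local surgery.** Since $\dim T_1$ is odd, (R1) gives a nonzero real $\xi\in T_1\cap\ker p$. The intersection form is nondegenerate on $T_0$, so $T_1=T_0\oplus\mathbb C\xi$. We may take $\xi$ positive on $\Gamma$. It is the coboundary of a real function $f$ on the vertices, which we may rescale by a positive factor and shift by a constant.

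On $Y\in\mathcal H(2)$, horizontal segments divide neighbourhoods of the Weierstrass points into half-discs: six at the zero and two at each of the other five. Label the upper half-discs $U_1,\dots,U_8$, and put $L_j=\sigma U_j$. Call the three labels at the zero *singular*, and the others *regular*.

Fix a labelling of $X_0$. On other surfaces, allow all labellings with the same cyclic order of singular labels, and mark the points whose labels are marked on $X_0$. These labelled surfaces form a connected space. Indeed, moving the roots of the quintic in $y^2=P(x)$, with $\omega=dx/y$, permutes the regular labels arbitrarily. Rotation through $2\pi$ fixes them and cycles the singular labels.

On $X_0$, a corner between consecutive long edges on the bottom of a cylinder is some $U_j$, and a corner on the top is some $L_j$. On $F_\Gamma$, each corner is occupied by a chain of edges of $\Gamma$, possibly a single vertex. For a labelled $Y$ and small $\varepsilon>0$, construct $Y_\varepsilon$ as follows.

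- Cut along the diameters of the half-discs at $\Sigma$.
- Put each vertex $z$ of each chain on the corresponding diameter, at signed distance $\varepsilon f(z)$ from the centre.
- Glue the two copies of each edge of $\Gamma$.
- Glue the part of each diameter to the right of its chain to the half-disc adjoining it on the right, and likewise on the left.

The ends match because adjoining half-discs share a long edge, and hence share its endpoint. We say that a point at signed distance $\varepsilon x$ from the centre has *offset* $x$. **Every gluing preserves offsets.**

The periods of $Y_\varepsilon$ are $[\omega_Y]+\varepsilon\xi$, and $(X_0)_\varepsilon\in F_\Gamma$. By connectedness, $Y_\varepsilon\in\mathcal N_1$ for every labelled $Y$.

Let $B$ be a $\sigma$-invariant cylinder of $Y$, with marked points forgotten. Let $\beta_B$ be the sum of its closed geodesics at one quarter and three quarters of its height. Then $\beta_B\in T_0$, and these geodesics survive on $Y_\varepsilon$. We have the following principle.

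> $(*)$ If a closed geodesic on $Y_\varepsilon$, not parallel to $B$, crosses $\Gamma$ and misses $\beta_B$, then every edge of $\Gamma$ is crossed by a parallel closed geodesic that misses $\beta_B$.

Indeed, its class $\mathbf W$ misses $\beta_B$ by Lemma 2.1. The vector $\tau_{\mathbf W}\in T_1$ is nonzero on one edge of $\Gamma$, and hence on all of them, since $\dim T_1/T_0=1$.

We apply $(*)$ to *slit tori*. Slit a torus $E=\mathbb C/\Lambda$ along the real segment $[-a,a]$, and glue in a horizontal cylinder $B$ of circumference $2a$. The result is in $\mathcal H(2)$. The cylinder $B$ contains $U_m$ and $L_m$ for one singular and two regular labels $m$. The other labels lie in $E$, at the two tips of the slit and the three nonzero half-periods.

**Step 2: at most two labels are involved.** An edge of $\Gamma$ goes *from $k$ to $j$* if $L_k$ lies below it and $U_j$ lies above it. Both labels are then called *active*. Consider an edge $e$ and distinct labels $j,k$ in one of two situations:

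- (a) $e$ goes from $k$ to $j$;
- (b) $e$ goes from $j$ to $j$, and $k$ is a regular label that no edge joins to a different label.

We claim that no third label $m$ is active.

Choose a labelled slit torus with a short slit, with $m$ in $B$ and $j,k$ in $E$. There is an upward segment $s\subset E$ from the centre of $U_j$ to the centre of $L_k$ whose interior avoids the slit and the half-periods. If both labels are singular, its endpoints are the same tip, and we take a non-horizontal primitive period. Otherwise we take half of a suitable such period, slightly perturbed if one endpoint is a tip.

Start at a general point of $e$ on $Y_\varepsilon$ and travel parallel to $s$. Offsets are preserved, so the trajectory closes after following $s$ in case (a), and after following $s$ and $\sigma s$ in case (b). It misses $\beta_B$. But every non-horizontal closed geodesic through the diameter of $U_m$ or $L_m$ crosses $\beta_B$. So $(*)$ proves the claim.

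Suppose first that every edge goes from a label to itself. Applying (b) with two choices of $k$ shows that only one label is active. Then $\Gamma$ is an arc.

Otherwise, (a) shows that exactly two labels $j,k$ are active. Applying (b) with an inactive regular label shows that no edge goes from a label to itself. So $\Gamma$ is the union of the chain $A$ of edges from $k$ to $j$ and the chain $A'$ of edges from $j$ to $k$. One of these may be empty. They are embedded arcs, since $f$ increases along them. Their interior vertices have cone angle $2\pi$, so the arcs can meet only at endpoints.

In all cases, each edge $e\in\Gamma$ satisfies (a), or satisfies (b) with a fixed inactive $k$. So the construction above gives a closed geodesic crossing $e$ once and no other edge of $\Gamma$. One pair $s,\sigma s$ serves for all edges.

By Lemma 4.1, we may perturb $Y$ so that it has enough geodesics while $s$ persists. Then $Y_\varepsilon$ has enough geodesics for small $\varepsilon$, because an integral class vanishing on $\Gamma$ comes from $Y$. The chamber $F_\Gamma$ contains a surface with dense orbit in $\mathcal N_1$, so the first assertion of the proposition follows.

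If $\Gamma$ is a forest, contracting it preserves the genus, and alternative 1 holds. Assume from now on that it is not. Then $A$ and $A'$ are nonempty and have the same endpoints.

The labels $j,k$ cannot both be singular. If they were, then after possibly exchanging them, $L_k$ would adjoin $U_j$ on the right. The right endpoint of $A$ would then have cone angle $2\pi$, and would meet only $A$ and a long edge. So we may assume that $k$ is regular.

**Step 3: $A$ and $A'$ are single edges, symmetrically placed.**

*Suppose $j$ is regular.* The zero of $Y$ remains a single vertex, and we normalize $f$ to vanish there. For a real parameter $t$, take
$$\Lambda=\langle 2+i,\,2i\rangle,\qquad a=1+\varepsilon t,$$
with label $j$ at $1-i/2$ and label $k$ at $1+i/2$.

The upward vertical trajectory from offset $x$ on $A$ meets the real axis at $1+\varepsilon x$. It enters $B$ if $x<t$, and closes without entering $B$ if $x>t$. The trajectory from offset $x$ on $A'$ passes through $-1+\varepsilon x$. It enters $B$ if $x>-t$, and closes without entering $B$ if $x<-t$.

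Thus an edge with offsets $[b,c]$ is crossed by a vertical closed geodesic missing $\beta_B$ exactly when
$$t<c\quad\text{(for an edge of }A),\qquad t<-b\quad\text{(for an edge of }A').$$
By $(*)$, all these thresholds coincide. So $A$ and $A'$ are single edges, and their common interval of offsets is symmetric about $0$. In particular, the gluing commutes with $\sigma$.

*Suppose $j$ is singular.* Normalize $f$ so that $A$ and $A'$ have offsets $[-1,1]$. Going round the zero, we meet $U_j$, two inactive half-discs, $L_j$, and two more inactive half-discs. Adjoining half-discs share a vertex. So the first inactive pair have their vertex at offset $-1$, and their images under $\sigma$ have theirs at offset $1$. Again the gluing commutes with $\sigma$.

Take $\Lambda=\langle4,i\rangle$ and $a=1$. Put $U_j$ at the right tip and $k$ in $B$. Let $C$ be the vertical cylinder $1<\operatorname{Re}z<3$ of $E$. On $Y_\varepsilon$, its left boundary passes through the right endpoint of $A$.

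For $0<t<2$, flow upward in the direction that drifts right by $\varepsilon t$ in one circuit of $E$. A point of $A$ with offset $x>1-t$ enters $C$ and goes on to cross $\beta_C$. A point with $x<1-t$ enters $B$. Choose the twist of $B$ so that these points reach $L_k$ at their original offsets. They then lie on closed geodesics missing $\beta_C$.

Taking $t$ close to $2$ in $(*)$ shows that $A$ is a single edge. By symmetry, the trajectories through points of $A'$ with $x<t-1$ cross $\beta_C$. So $A'$ is a single edge too.

**Step 4: the remaining marked points.** Now $\sigma$ acts on $Y_\varepsilon$ and exchanges $A$ and $A'$. It remains to show that a marked point $z$ with an inactive regular label has $f(z)=0$.

Use the last slit torus, with $k$ in $B$ and with two inactive regular labels, including that of $z$, in $C$. On $Y_\varepsilon$, the marked points cut $C$ into homologous cylinders. These belong to one class $\mathbf C$, which misses $\beta_B$ by Lemma 2.1. So $\mathbf C$ misses the edge below $U_k$. Hence $\tau_{\mathbf C}$ lies in $T_0$ and is anti-invariant on $Y$.

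Take a path in $C$ from a vertex on its left boundary to $z$, and a path from $z$ to a vertex on its right boundary, such that on $Y$ each is the reversed $\sigma$-image of the other. Then $\tau_{\mathbf C}$ has the same value on both. Up to a common sign, these values are the widths of the paths on $Y_\varepsilon$. So $z$ lies on the centre line of $C$, which means $f(z)=0$.

Thus $\sigma$ acts on the marked surfaces $Y_\varepsilon$, and $T_1$ is anti-invariant. An anti-invariant class vanishing on $A$ also vanishes on $A'$, so it lies in $T_0$. The $(-1)$-eigenspace therefore has dimension at most five, and equals $T_1$. This is alternative 2. ∎

## 5. Full rank

**Lemma 5.1.** *Let $\mathcal M$ have no marked points and have rank equal to the genus $g\ge2$. Then $\mathcal M$ is a component of a stratum, or all its surfaces are hyperelliptic.*

*Proof.* Suppose $T\neq H^1(X,\Sigma)$. Then $T\cap\ker p$ is a proper rational subspace of $\ker p$. By (R4) and continuity, some fixed nonzero divisor $\sum\rho_kz_k$ supported on the zeros is principal on all surfaces of $\mathcal M$ near $X$. Let $\phi$ be a function on $X$ with this divisor.

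Let $\eta$ be a holomorphic one-form. Near a zero of order $m$, write $\omega=d(z^{m+1})$, and let $F_\eta$ be the primitive of $\eta$ vanishing at that zero. For small $t$,
$$z_t=(z^{m+1}+tF_\eta)^{1/(m+1)}$$
is a coordinate on a fixed annulus around the zero. Remove the inner discs and glue in $z_t$-discs. The form $\omega+t\eta$ extends over them as $d(z_t^{m+1})$. The resulting surface $X_t$ has relative periods $[\omega]+t[\eta]$, so it lies in $\mathcal M$ by (R4).

Let $\phi_t$ be functions on $X_t$ with the chosen divisor, depending holomorphically on $t$, with $\phi_0=\phi$. Outside the discs, put $\psi=\partial_t\log\phi_t|_{t=0}$. Near $z_k$, the function $\phi_t$ is $z_t^{\rho_k}$ times a nonvanishing holomorphic function of $(t,z_t)$. The chain rule gives
$$\psi\,\omega=F_\eta\,d\log\phi+(\text{holomorphic function})\cdot\omega .$$
So $\psi\omega$ extends to a holomorphic one-form on $X$.

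Let $P_k$ be the space of germs of holomorphic one-forms at $z_k$, modulo holomorphic multiples of $\omega$. Let $I\subset\bigoplus P_k$ be the image of $H^0(X,K)$, which has dimension $g-1$. We have shown that $I$ is preserved by the operator $\eta\mapsto F_\eta\,d\log\phi$. On $P_k$ this operator is triangular, with eigenvalues $\rho_k,\rho_k/2,\dots,\rho_k/m_k$, where $m_k$ is the order of the zero.

Write $\operatorname{div}\omega=Z_++Z_-$, where $Z_+$ collects the zeros with $\rho_k>0$. Both divisors are nonzero. Separating the positive eigenvalues from the others splits $I$ into a part supported on $Z_+$ and a part supported on $Z_-$. These parts are $H^0(K-Z_\mp)/\mathbb C\omega$, of dimensions $h^0(Z_\pm)-1$. Hence
$$h^0(Z_+)+h^0(Z_-)=g+1=\left(\tfrac12\deg Z_++1\right)+\left(\tfrac12\deg Z_-+1\right).$$
By Clifford's theorem, $X$ is hyperelliptic. ∎

## 6. Proof of Theorem B

Keep the chamber of §4. For each extreme ray, with support $\Gamma$, choose a surface of $F_\Gamma$ with enough geodesics. Call these surfaces, together with $X_0$, the *test surfaces*.

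Their closed geodesics generate $H_1(X\setminus\Sigma;\mathbb Z)$. Indeed, a class vanishing on all short edges comes from $X_0$. Since $X_0$ is connected, each short edge $e$ is crossed once by a loop that crosses no other short edge. That loop comes from any test surface with $e\in\Gamma$.

Each test surface has an involution $\sigma$. In genus two it is the hyperelliptic involution, and otherwise it is given by Proposition 4.3. Let $\gamma$ be a closed geodesic on a test surface, placed within its cylinder so that $\sigma\gamma$ avoids marked points. Put $\gamma'=-\sigma\gamma$. This closed geodesic has the same holonomy as $\gamma$, and
$$\gamma+\gamma'\in T. \tag{1}$$
In genus two, (1) follows from (R5), since shearing equally along $\gamma$ and $\gamma'$ preserves the involution. In the other case it is part of Proposition 4.3.

**The reflection is integral.** Let $J$ act on $H^1(X)$ by $-1$ on $p(T)$ and by $+1$ on its symplectic complement. We show that $Jp(\gamma)$ is integral for each $\gamma$ above. Both $\gamma$ and $\gamma'$ persist as closed geodesics on nearby surfaces of the chamber, and they do not cross.

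Suppose they are $\mathcal M$-parallel. They agree on the period vector of the test surface, which lies in $T$. So they define the same functional on $T$, and $p(\gamma-\gamma')$ is orthogonal to $p(T)$. Together with (1), this gives $Jp(\gamma)=-p(\gamma')$.

Suppose they are not $\mathcal M$-parallel. The vector $\gamma+\gamma'\in T$ vanishes on $\gamma$, and hence on every core in the class of $\gamma$. So none of these cores crosses $\gamma'$. Use (1) to thicken the cylinders of $\gamma$ and $\gamma'$ slightly. The same observation applies on the new surface, so the only change in the class of $\gamma$ is the height of its own cylinder. Applying (R2) before and after gives $\gamma\in T$. Thus $Jp(\gamma)=-p(\gamma)$.

So $J$ preserves $H^1(X;\mathbb Z)$. It also preserves the intersection form and, by (R4), the Hodge structure.

**The involution.** Choose $X$ in the chamber so that every rational subspace containing $\operatorname{Re}[\omega]$ contains $T$. Then any automorphism $\iota$ of $X$ with $\iota^*\omega=\pm\omega$ acts on all of $T$ by the same sign. It permutes the cylinders and edges, and preserves the edge lengths throughout the chamber and its faces. So it induces an automorphism of each test surface.

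By Torelli's theorem, there is an automorphism $\iota$ of $X$ with $\iota^*=\pm J$.

If $\iota^*=-J$, then $\iota$ is a translation. Surfaces in $\mathcal H(2)$ have no nontrivial translation automorphisms, so $\iota$ fixes the long edges and is the identity. Then $J=-1$, so $\mathcal M$ has rank $g$. By Lemma 5.1, either $\mathcal M$ is a component of a stratum and we are done, or the hyperelliptic involution induces $J$.

We may therefore assume that $\iota^*=J$. Then $\iota$ is an involution with $\iota^*\omega=-\omega$, and $T$ lies in the $(-1)$-eigenspace $H^1(X,\Sigma)^-$.

On each test surface, $\iota$ induces $\sigma$. In genus two this holds because it acts by $-1$ on all of absolute cohomology. In the other case it holds because both involutions extend the involution of $X_0$.

So (1) says that $\gamma-\iota\gamma\in T$ for a set of classes $\gamma$ spanning $H^1(X,\Sigma)$. Hence
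$$T=H^1(X,\Sigma)^-.$$
This is the tangent space to the locus of holonomy double covers of the stratum containing $(X/\iota,\omega^2)$. Thus $\mathcal M$ is a quadratic double. This proves Theorem B, and with it Theorem 1. ∎
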